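\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\U}{\mathcal U}
\newcommand{\W}{\mathcal W}
\newcommand{\Z}{\mathcal Z}
\newcommand{\ul}[1]{\underline{#1}}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\pf}{\noindent{\bf Proof:} }

\begin{document}
\title{Joint embedding and deformation of hyperfinite diagonal subfactors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$G$-kernel, group cocycle, hyperfinite factor, planar algebra, subfactor}

\begin{abstract}
The planar algebra of a diagonal subfactor records a group $G$, a generating family and a 3-cocycle $\omega$. It determines the hyperfinite subfactor when $G$ is amenable, and fails to do so otherwise. We prove two uniqueness theorems that hold for every $G$. Any countable family of hyperfinite subfactors with the same diagonal planar algebra embeds, by nondegenerate commuting squares, in a single hyperfinite subfactor with that planar algebra. The space of outer $\omega$-anomalous actions of $G$ on the hyperfinite II$_1$ factor $R$ is contractible, so any two of these subfactors can be deformed into one another. We also show that every cocycle action of a countable group on $R$ untwists in a larger hyperfinite II$_1$ factor, and that the larger factor cannot in general be obtained by tensoring.
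\end{abstract}

\maketitle

\section{Introduction}

A finite index inclusion of II$_1$ factors (\cite{J1}) has a standard invariant, which can be organized as a planar algebra (\cite{J2}). A basic question of the subject is how much of a hyperfinite subfactor this invariant remembers. In the amenable case it remembers everything, by Popa's theorem (\cite{P1}). Beyond that case there are continuous, and even unclassifiable, families of hyperfinite subfactors with a common standard invariant (\cite{BNP}, \cite{BV}, \cite{BN}). It is natural to ask whether the members of such a family are still related to one another. We answer this for the diagonal subfactors, with no assumption on the underlying group.

Let $R$ be the hyperfinite II$_1$ factor and $G$ a countable group. A {\it $G$-kernel} on $R$ is an injective homomorphism $G\to\Out R$. Choosing representatives $\alpha_g\in\Aut R$, one finds unitaries $u(g,h)$ and a 3-cocycle $\omega:G^3\to\T$ such that
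\begin{equation}\label{anom}
\begin{aligned}
\alpha_g\alpha_h&=\Ad u(g,h)\circ\alpha_{gh},\\
u(g,h)\,u(gh,k)&=\omega(g,h,k)\,\alpha_g(u(h,k))\,u(g,hk).
\end{aligned}
\end{equation}
The class of $\omega$ is the {\it obstruction} of the kernel, and Jones proved that every class occurs (\cite{J0}). A finite generating family $(g_i)_{i\in I}$ gives the {\it diagonal subfactor}
\begin{equation}\label{diag}
\Big\{\sum_{i\in I}E_{i,i}\otimes\alpha_{g_i}(x)\ :\ x\in R\Big\}\subset M_I\otimes R .
\end{equation}
Bisch, Das and Ghosh computed its planar algebra in terms of $(g_i)$ and $\omega$, and showed that every extremal subfactor with such a planar algebra is diagonal (\cite{BDG}).

For amenable $G$ the obstruction classifies $G$-kernels on $R$, and a kernel with trivial obstruction lifts to an action (\cite{Oc}). Both statements fail in general. Every non-amenable group has non-conjugate kernels with trivial obstruction (\cite{J3}), and in fact uncountably many (\cite{BV}). Kernels with trivial obstruction that do not lift were found by Connes and Jones on a free group factor (\cite{CJ}), and by Popa on $R$ (\cite{P2}, see also \cite{P5}).

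We prove that for an arbitrary countable group the obstruction is nevertheless the only invariant, in three senses.
\begin{enumerate}
\item Countably many pairs $(\alpha,u)$ on $R$ with the same $\omega$ embed in a single outer pair on $R$ (Theorem \ref{jep}).
\item If $\omega=1$, then $u$ becomes a coboundary in a hyperfinite II$_1$ factor containing $R$ (Corollary \ref{lift}).
\item The space of all outer pairs $(\alpha,u)$ on $R$ with a given $\omega$ is contractible (Theorem \ref{contr}). It also contains a dense equivalence class (Corollary \ref{dense}).
\end{enumerate}
It follows that hyperfinite subfactors with the same diagonal planar algebra have a common hyperfinite extension with that planar algebra. They are also joined by a path along which all higher relative commutants move continuously (Theorem \ref{sub}). Analogous statements hold for the irreducible group-type subfactors of Bisch and Haagerup (Corollary \ref{bh}).

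For genuine actions, (1) and (3) are easy, because two actions embed in their tensor product. For kernels this argument is not available. Obstructions multiply under tensor products, and even when they are trivial, the unitaries $u(g,h)$ of the second factor do not go away. This is a real difficulty. If $G$ is an infinite group with property (T), we exhibit a kernel on $R$ with trivial obstruction whose tensor product with {\it any} $G$-kernel fails to lift (Theorem \ref{tensor}).

We use direct sums instead. The main step is to extend a pair $(\alpha,u)$ from an algebra $A$ with center to a {\it factor}, without changing $u$ and without losing hyperfiniteness. The factor is the wreath product of $A$ by an infinite symmetric group. The closest earlier constructions known to us are Sutherland's untwisting of cocycles on properly infinite algebras (\cite{Su}) and the Kaloujnine--Krasner embedding of a group extension in an unrestricted wreath product (\cite{KK}). Our formula (\ref{defc}) is borrowed from these. The first construction loses the finite trace and the second loses amenability, while ours keeps both. The comparison of corners in Lemma \ref{corner} is a form of Connes' $2\times2$ matrix trick.

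The construction needs a set on which $G$ acts freely. We do not know whether joint embedding or connectedness holds for hyperfinite subfactors with an arbitrary standard invariant.

The paper is arranged as follows. Section 2 fixes terminology. Section 3 constructs the factor and proves the embedding and lifting theorems. Section 4 proves contractibility. Section 5 translates these results to subfactors. Section 6 shows that tensor products cannot replace our construction.

\section{A brief review of anomalous actions}

Throughout, $G$ is a countable discrete group with identity $e$, and $\omega\in Z^3(G,\T)$ is normalized. A {\it tracial algebra} is a von Neumann algebra with separable predual and a fixed faithful normal tracial state $\tau$. All homomorphisms between tracial algebras are unital and trace preserving.

An {\it $\omega$-action} (or $\omega$-anomalous action) on a tracial algebra $A$ is a pair of maps $\alpha:G\to\Aut A$ and $u:G\times G\to\U(A)$ that satisfy (\ref{anom}), with $\alpha_e=id$ and $u(e,g)=u(g,e)=1$. We often write $\alpha$ for the pair. Thus a $1$-action is a cocycle action, and it is a genuine action if $u=1$. An $\omega$-action on a factor is {\it outer} if $\alpha_g$ is outer for all $g\ne e$. Multiplying $u$ by scalars changes $\omega$ by a coboundary. Hence every $G$-kernel with obstruction $[\omega]$ comes from an outer $\omega$-action.

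Given unitaries $w_g\in A$ with $w_e=1$, the {\it perturbation} $\alpha^w$ is the $\omega$-action
\[
\alpha^w_g=\Ad w_g\circ\alpha_g,\qquad u^w(g,h)=w_g\,\alpha_g(w_h)\,u(g,h)\,w_{gh}^* .
\]
One has $(\alpha^w)^{w'}=\alpha^{w'w}$. For $\theta\in\Aut A$, the {\it conjugate} $\theta\cdot\alpha$ is the $\omega$-action $(\theta\alpha_g\theta^{-1},\theta(u(g,h)))$. Two $\omega$-actions are {\it equivalent} if one is a conjugate of a perturbation of the other.

Let $(\alpha,u)$ and $(\kappa,v)$ be $\omega$-actions on $A$ and $Q$. We say that $\kappa$ {\it extends $\alpha$ along} a homomorphism $\phi:A\to Q$ if
\[
\kappa_g\circ\phi=\phi\circ\alpha_g\quad\text{and}\quad v(g,h)=\phi(u(g,h))\qquad\text{for all }g,h\in G.
\]
We say that $\alpha$ {\it embeds} in $\kappa$ if some perturbation of $\kappa$ extends $\alpha$.

\begin{lemma}\label{corner}
Let $(\kappa,v)$ be an $\omega$-action on a II$_1$ factor $Q$. Let $p\in Q$ be a projection of trace $1/m$, where $m$ is a positive integer, that is fixed by every $\kappa_g$. Choose $s_1,\dots,s_m\in Q$ with $s_j^*s_l=\delta_{j,l}\,p$ and $\sum_js_js_j^*=1$, and put
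\[
\phi(x)=\sum_js_jxs_j^*\quad(x\in pQp),\qquad w_g=\sum_js_j\,\kappa_g(s_j)^* .
\]
Then $\kappa^w$ extends the $\omega$-action $(\kappa|_{pQp},vp)$ along $\phi$.
\end{lemma}

\pf The unitaries $v(g,h)$ commute with $p$ by (\ref{anom}), so the restriction is an $\omega$-action. Since $\kappa_g(p)=p$, the element $w_g$ is unitary and $w_g\kappa_g(s_j)=s_j$. This gives $\kappa^w_g(\phi(x))=\phi(\kappa_g(x))$. It also gives
\begin{align*}
v^w(g,h)\,s_j&=w_g\,\kappa_g(w_h)\,v(g,h)\,\kappa_{gh}(s_j)\\
&=w_g\,\kappa_g\big(w_h\kappa_h(s_j)\big)\,v(g,h)=s_j\,v(g,h).
\end{align*}
Multiplying on the right by $s_j^*$ and summing over $j$, we get $v^w(g,h)=\phi(v(g,h)p)$.\qed

\section{An extension to a factor}

In this section $(\alpha,u)$ is an $\omega$-action on a tracial algebra $A$, which need not be a factor.

\subsection*{The algebra}
Let $J=\{*\}\sqcup(G\times\mathbb N)$. The group $G$ acts on $J$ by fixing $*$ and by $g(k,n)=(gk,n)$. Let $B=\overline{\bigotimes}_{j\in J}(A,\tau)$, and write $x^{(j)}$ for the copy of $x\in A$ in position $j$. The group $S$ of finitely supported permutations of $J$ acts on $B$ by permuting positions. Define
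\[
\W(A)=B\rtimes S,\qquad\text{so that }\ \lambda_\pi x^{(j)}\lambda_\pi^*=x^{(\pi j)}\ \text{ for }\pi\in S.
\]
For a finite set $F\subset J$ put $\W_F=A^{\otimes F}\rtimes\Sym(F)$. The union of the $\W_F$ is weakly dense. Note that $\W(A)$ does not depend on $(\alpha,u)$.

\begin{lemma}\label{factor}
$\W(A)$ is a II$_1$ factor. It is hyperfinite if $A$ is.
\end{lemma}

\pf Let $y=\sum_\pi y_\pi\lambda_\pi$ be central. Then $\pi\mapsto\|y_\pi\|_2$ is square summable and constant on conjugacy classes. The nontrivial classes of $S$ are infinite, so $y$ is an $S$-invariant element of $B$. Approximate $y$ in $\|\cdot\|_2$ by $y_0\in A^{\otimes F}$, and choose $\pi\in S$ with $\pi F\cap F=\emptyset$. Then $\tau(y^*y)=\tau(y^*\lambda_\pi y\lambda_\pi^*)$ is close to $\tau(y_0^*\lambda_\pi y_0\lambda_\pi^*)=|\tau(y_0)|^2$. Hence $\|y\|_2=|\tau(y)|$, and $y$ is a scalar. Since $\W(A)$ is infinite dimensional, it is of type II$_1$.

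If finite dimensional algebras $A_n$ increase to $A$ and finite sets $F_n$ increase to $J$, then the finite dimensional algebras $A_n^{\otimes F_n}\rtimes\Sym(F_n)$ increase to $\W(A)$.\qed

\subsection*{Three kinds of automorphisms}
For $g\in G$ and $\theta\in\Aut A$, define automorphisms $T_g$ and $D_\theta$ of $\W(A)$ by
\begin{align*}
T_g(x^{(j)})&=x^{(gj)},& T_g(\lambda_\pi)&=\lambda_{g\pi g^{-1}},\\
D_\theta(x^{(j)})&=\theta(x)^{(j)},& D_\theta(\lambda_\pi)&=\lambda_\pi .
\end{align*}
These are commuting actions of $G$ and of $\Aut A$.

Now let $c=(c_j)_{j\in J}$ be an {\it arbitrary} family of unitaries of $A$. If $j\notin F$, then $c_j^{(j)}$ commutes with $\W_F$. The inner automorphisms $\Ad\big(\prod_{j\in F}c_j^{(j)}\big)$ of the algebras $\W_F$ are therefore compatible. They define an automorphism $C_c$ of $\W(A)$.

\begin{lemma}\label{rules}
The following hold.
\begin{itemize}
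\item[(i)] $C_cC_d=C_{cd}$.
\item[(ii)] $C_c=id$ if every $c_j$ is a scalar.
\item[(iii)] $C_cT_h=T_hC_{c'}$, where $c'_j=c_{hj}$.
\item[(iv)] $D_\theta C_c=C_{\theta(c)}D_\theta$, where $\theta(c)_j=\theta(c_j)$.
\item[(v)] For $z\in\U(A)$ we have $D_{\Ad z}=C_c$, where $c_j=z$ for all $j$.
\end{itemize}
\end{lemma}

\pf The first four identities are immediate on each $\W_F$. For (v), both sides agree on $A^{\otimes F}$, and $z^{\otimes F}$ commutes with $\lambda_\pi$ for $\pi\in\Sym(F)$.\qed

\subsection*{The action}
For $g\in G$ define a family $c(g)$ by
\begin{equation}\label{defc}
c(g)_*=1,\qquad c(g)_{(k,n)}=u(g,k)^*,
\end{equation}
and set
\[
\widetilde\alpha_g=T_g\,C_{c(g)}\,D_{\alpha_g},\qquad\widetilde u(g,h)=u(g,h)^{(*)} .
\]

\begin{lemma}\label{main}
The pair $(\widetilde\alpha,\widetilde u)$ is an outer $\omega$-action on $\W(A)$. It extends $(\alpha,u)$ along $x\mapsto x^{(*)}$.
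\end{lemma}

\pf Clearly $\widetilde\alpha_e=id$ and $\widetilde\alpha_g(x^{(*)})=\alpha_g(x)^{(*)}$. So $\widetilde u$ satisfies the second identity in (\ref{anom}). For the first identity, Lemma \ref{rules} gives
\[
\widetilde\alpha_g\widetilde\alpha_h=T_{gh}\,C_d\,D_{\alpha_{gh}},\qquad\text{where }\ d_j=c(g)_{hj}\;\alpha_g\big(c(h)_j\big)\;u(g,h).
\]
At the position $*$ we have $d_*=u(g,h)$. At a position $j=(k,n)$, equation (\ref{anom}) gives
\[
d_j=u(g,hk)^*\,\alpha_g(u(h,k))^*\,u(g,h)=\omega(g,h,k)\,u(gh,k)^*=\omega(g,h,k)\,c(gh)_j .
\]
The scalars have no effect, by Lemma \ref{rules}(ii). Hence $C_d=\Ad\widetilde u(g,h)\circ C_{c(gh)}$. Since $T_{gh}$ fixes $\widetilde u(g,h)$, we conclude that $\widetilde\alpha_g\widetilde\alpha_h=\Ad\widetilde u(g,h)\circ\widetilde\alpha_{gh}$.

It remains to prove outerness. Let $\pi_n$ be the transposition of $(e,2n)$ and $(e,2n+1)$. Each $\W_F$ commutes with $\lambda_{\pi_n}$ for large $n$. So $\|\theta(\lambda_{\pi_n})-\lambda_{\pi_n}\|_2\to0$ for every inner automorphism $\theta$. On the other hand, $\widetilde\alpha_g(\lambda_{\pi_n})$ is a unitary in $B\lambda_{g\pi_ng^{-1}}$, and is orthogonal to $\lambda_{\pi_n}$ when $g\ne e$.\qed

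\begin{theorem}\label{jep}
Let $\alpha^1,\alpha^2,\dots$ be finitely or countably many $\omega$-actions of $G$ on tracial algebras $A_1,A_2,\dots$. There is an outer $\omega$-action on a II$_1$ factor $Q$ in which all of them embed. If every $A_k$ is hyperfinite, one can take $Q=R$.
\end{theorem}

\pf By repeating terms we may assume that the list is infinite. Let $A=\bigoplus_kA_k$, with the trace that gives the unit $1_k$ of $A_k$ the weight $2^{-k}$. The direct sum of the $\alpha^k$ is an $\omega$-action $\alpha$ on $A$, because the cocycle is the same on every summand.

Let $\widetilde\alpha$ be its extension to the factor $Q=\W(A)$. The projection $p_k=1_k^{(*)}$ has trace $2^{-k}$ and is fixed by $\widetilde\alpha$. The restriction of $\widetilde\alpha$ to $p_kQp_k$ extends $\alpha^k$. By Lemma \ref{corner}, $\alpha^k$ embeds in $\widetilde\alpha$. The last assertion follows from Lemma \ref{factor}.\qed

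\begin{corollary}\label{lift}
Let $(\alpha,u)$ be a cocycle action of $G$ on a hyperfinite tracial algebra $A$. Then there are an inclusion $A\subset R$, a genuine outer action $\gamma$ of $G$ on $R$ and unitaries $w_g\in R$ such that
\[
\alpha_g=(\Ad w_g\circ\gamma_g)|_A\qquad\text{and}\qquad u(g,h)=w_g\,\gamma_g(w_h)\,w_{gh}^* .
\]
In particular, every $G$-kernel on $R$ with trivial obstruction extends to a liftable $G$-kernel on a larger hyperfinite II$_1$ factor.
\end{corollary}

\pf Embed $\alpha$ and the trivial action on $\C$ in one outer $1$-action $\kappa$ on $R$. The second embedding says that some perturbation $\gamma$ of $\kappa$ is a genuine action. The first then says that a perturbation of $\gamma$ extends $\alpha$.\qed

\begin{remark}
The map $xU_g\mapsto xw_gU_g$ embeds the cocycle crossed product $A\rtimes_{\alpha,u}G$ in the ordinary crossed product $R\rtimes_\gamma G$, preserving the trace and the $G$-grading. For instance, if $E$ is a countable group with an amenable normal subgroup whose quotient is $G$, then $L(E)$ embeds in some $R\rtimes_\gamma G$, whether or not the extension splits.
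\end{remark}

\section{The space of actions with a given cocycle}

Let $\Z(G,\omega)$ be the set of outer $\omega$-actions on $R$. It is nonempty by \cite{J0}. We give it the metrizable topology in which $(\alpha^n,u^n)\to(\alpha,u)$ means
\[
\|\alpha^n_g(x)-\alpha_g(x)\|_2\to0\quad\text{and}\quad\|u^n(g,h)-u(g,h)\|_2\to0
\]
for all $g,h\in G$ and $x\in R$. The condition on $u$ is the essential one here. It is what makes the higher relative commutants vary continuously in Section 5.

We give $\U(R)$ the $\|\cdot\|_2$-topology. We will use the theorem of Popa and Takesaki that $\U(R)$ is contractible in this topology (\cite{PT}). The next lemma says that an extension can be pushed off to infinity.

\begin{lemma}\label{push}
For every homomorphism $\phi:R\to R$ there is a continuous path of unitaries $z_s$, $s\in[0,\infty)$, with $z_0=1$ and the following property. If $\kappa^n$ extends $\alpha^n$ along $\phi$, if $\alpha^n\to\alpha$ and if $s_n\to\infty$, then $(\Ad z_{s_n})\cdot\kappa^n\to\alpha$.
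\end{lemma}

\pf Let $\C=K_0\subset K_1\subset\cdots$ be matrix algebras that generate $R$. Two unital embeddings of a matrix algebra in a II$_1$ factor are unitarily conjugate. So there are unitaries $z_m$, with $z_0=1$, such that $z_m\phi(x)z_m^*=x$ for $x\in K_m$. Then $z_{m+1}z_m^*=\exp(ia_m)$ for a self-adjoint $a_m\in K_m'\cap R$. Put $z_{m+t}=\exp(ita_m)z_m$ for $0\le t\le1$, and $\theta_s=\Ad z_s$. Then $\theta_s\phi$ is the identity on $K_m$ for $s\ge m$. Hence $\|\theta_s\phi(x)-x\|_2\to0$ for every $x\in R$.

Write $\theta=\theta_{s_n}$. Since $\kappa^n_g\phi=\phi\alpha^n_g$, we have
\begin{align*}
\|\theta\kappa^n_g\theta^{-1}(x)-\alpha_g(x)\|_2\le{}&\|x-\theta\phi(x)\|_2+\|\alpha^n_g(x)-\alpha_g(x)\|_2\\
&+\|\theta\phi(\alpha_g(x))-\alpha_g(x)\|_2,
\end{align*}
which tends to $0$. In the same way $\theta\phi(u^n(g,h))\to u(g,h)$.\qed

\begin{theorem}\label{contr}
For every countable group $G$ and every normalized 3-cocycle $\omega$, the space $\Z(G,\omega)$ is contractible.
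\end{theorem}

\pf Write $\Z=\Z(G,\omega)$ and fix $\beta\in\Z$. Let $A=R\oplus R$ with weights $\frac12,\frac12$, and fix an identification of $\W(A)$ with $R$. For $\alpha\in\Z$ let $\kappa(\alpha)\in\Z$ be the extension of $\alpha\oplus\beta$ given by Lemma \ref{main}.

The map $\kappa:\Z\to\Z$ is continuous. Indeed, let $y=(\bigotimes_{j\in F}x_j)\lambda_\pi$ with $\pi\in\Sym(F)$. Then $\kappa(\alpha)_g(y)$ is a finite product of uniformly bounded terms, each of which is $\|\cdot\|_2$-continuous in $\alpha$. Such elements $y$ span a dense subspace. The unitaries $\widetilde u(g,h)$ are clearly continuous in $\alpha$.

Let $p_1=(1\oplus0)^{(*)}$ and $p_2=(0\oplus1)^{(*)}$. Apply Lemma \ref{corner} to each $p_l$, with partial isometries chosen once and for all. We obtain homomorphisms $\phi_1,\phi_2:R\to R$ that do not depend on $\alpha$. We also obtain unitaries $w^l_g(\alpha)$ that are continuous in $\alpha$. Put
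\[
F_l(\alpha)=\kappa(\alpha)^{w^l(\alpha)},\qquad l=1,2.
\]
Then $F_1(\alpha)$ extends $\alpha$ along $\phi_1$, and $F_2(\alpha)$ extends $\beta$ along $\phi_2$.

\medskip
\noindent(a) {\it $F_1$ and $F_2$ are homotopic to $\kappa$}: Let $r_t$, $0\le t\le1$, be a contraction of $\U(R)$, with $r_0=id$ and $r_1$ constant. Replacing $r_t(z)$ by $r_t(z)r_t(1)^*$, we may assume that $r_t(1)=1$ for all $t$. The perturbation of $\kappa(\alpha)$ by the unitaries $r_t(w^l_g(\alpha))$ is a homotopy from $F_l$ to $\kappa$.

\medskip
\noindent(b) {\it $F_1$ is homotopic to the identity}: Take the path $z_s$ of Lemma \ref{push} for $\phi_1$. Send $(s,\alpha)$ to $(\Ad z_s)\cdot F_1(\alpha)$ if $s<\infty$, and to $\alpha$ if $s=\infty$. By that lemma this map is continuous on $[0,\infty]\times\Z$.

\medskip
\noindent(c) {\it $F_2$ is homotopic to the constant map $\beta$}: Argue as in (b), using $\phi_2$.

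\medskip
Conjugation and perturbation preserve outerness, so all of these homotopies stay in $\Z$. Hence the identity of $\Z$ is homotopic to a constant.\qed

\begin{corollary}\label{dense}
The space $\Z(G,\omega)$ is Polish and contains a dense equivalence class. Consequently, every Borel map from $\Z(G,\omega)$ to a Polish space that is constant on equivalence classes is constant on a comeager set. If $\omega=1$, the dense class can be taken to contain a genuine action.
\end{corollary}

\pf The $\omega$-actions form a closed subset of $(\Aut R)^G\times\U(R)^{G\times G}$. Fix a countable $\|\cdot\|_2$-dense set $\mathcal D\subset R\setminus\{0\}$. An automorphism $\theta$ is inner if and only if some $x\in\mathcal D$ satisfies $\|\theta(z)xz^*-x\|_2\le\frac12\|x\|_2$ for all $z\in\U(R)$. For the nontrivial direction, the element of least norm in the closed convex hull of the $\theta(z)xz^*$ is a nonzero intertwiner. So outerness is a $G_\delta$ condition, and $\Z(G,\omega)$ is Polish.

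Embed a dense sequence $\alpha^1,\alpha^2,\dots$ in a single $\kappa\in\Z(G,\omega)$ by Theorem \ref{jep}. By Lemma \ref{push}, every $\alpha^k$ lies in the closure of the class of $\kappa$. The assertion about Borel maps now follows from the topological zero--one law (\cite[8.46]{Ke}): if a group of homeomorphisms of a Polish space has a dense orbit, then every invariant Borel set is meager or comeager. If $\omega=1$, add the trivial action on $\C$ to the list.\qed

\section{Hyperfinite subfactors with a diagonal planar algebra}

Let $(g_i)_{i\in I}$ be a finite generating family of $G$. For $\alpha\in\Z(G,\omega)$ let $N_\alpha\subset M_I\otimes R$ be the subfactor (\ref{diag}). Composing all the $\alpha_{g_i}$ on the right with one automorphism does not change this subfactor. So there is no loss of generality in assuming that $g_{i_0}=e$ for some $i_0\in I$.

We use the following facts from \cite[Section 4 and Theorem 4.5]{BDG}. The Jones tower consists of the algebras $M_{I^n}\otimes R$. Its inclusions and conditional expectations are given by explicit formulas in the $\alpha_{g_i}^{\pm1}$, and its Jones projections are scalar matrices. The relative commutant of $N_\alpha$ in $M_{I^n}\otimes R$ has a basis
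\begin{equation}\label{basis}
E_{\ul i,\ul j}\otimes y_{\ul i,\ul j}(\alpha).
\end{equation}
It is indexed by the pairs $\ul i,\ul j\in I^n$ whose alternating products $g_{i_1}^{-1}g_{i_2}g_{i_3}^{-1}\cdots$ and $g_{j_1}^{-1}g_{j_2}g_{j_3}^{-1}\cdots$ are equal. The unitary $y_{\ul i,\ul j}(\alpha)$ is obtained by applying a fixed word in the $\alpha_{g_i}^{\pm1}$ to a fixed word in the $u(g,h)^{\pm1}$. In this basis the action of planar tangles depends only on $(g_i)$ and $\omega$. We denote the resulting planar algebra by $P^{\langle g_i\rangle,\omega}$.

The next lemma is \cite[Theorem 4.8]{BDG} with the cocycle taken into account. It is well known, and we include the argument.

\begin{lemma}\label{present}
An extremal hyperfinite subfactor $N\subset M$ with planar algebra $P^{\langle g_i\rangle,\omega}$ is isomorphic to $N_\beta\subset M_I\otimes R$ for some $\beta\in\Z(G,\omega)$.
\end{lemma}

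\pf For an automorphism $\theta$ of a II$_1$ factor, let $H(\theta)$ be the standard bimodule with left action twisted by $\theta$. Fix $\alpha\in\Z(G,\omega)$. The generating bimodule of $N_\alpha\subset M_I\otimes R$ is $\bigoplus_iX_i$, where $X_i=(E_{i,i}\otimes1)L^2(M_I\otimes R)$. Each $X_i$ is invertible, and $X_i\otimes\overline{X}_{i_0}\cong H(\alpha_{g_i})$.

An isomorphism of planar algebras induces a unitary tensor equivalence of the associated categories of bimodules which matches the generating bimodules. So ${}_NL^2(M)_M=\bigoplus_iX_i'$, where $X'_i=q_iL^2(M)$ is invertible and $\tau(q_i)=1/|I|$. The invertible $N$-$N$ bimodules $X'_i\otimes\overline{X'}_{i_0}$ therefore have dimension one. The same holds for their conjugates and their products.

It follows that the equivalence takes each $H(\alpha_g)$ to $H(\beta_g)$, up to isomorphism, for some $\beta_g\in\Aut N$. This automorphism is outer for $g\ne e$, and we take $\beta_e=id$. The intertwiners $u(g,h)$ are taken to unitaries $v(g,h)\in N$. They satisfy (\ref{anom}) with the same $\omega$, since the equivalence is monoidal. Finally, $M$ is the commutant of the right action on $L^2(M)\otimes\overline{X'}_{i_0}\cong\bigoplus_iH(\beta_{g_i})$. This identifies $N\subset M$ with the diagonal subfactor of $\beta$.\qed

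\begin{theorem}\label{sub}
Let $N^k\subset M^k$, $k=1,2,\dots$, be extremal hyperfinite subfactors with planar algebra $P^{\langle g_i\rangle,\omega}$.
\begin{itemize}
\item[(i)] There is a hyperfinite subfactor $N\subset M$ with the same planar algebra, together with nondegenerate commuting squares
\[
\begin{matrix}N&\subset&M\\ \cup&&\cup\\ N^k&\subset&M^k\end{matrix}
\]
for all $k$, in which the two rows have the same higher relative commutants. If $\omega$ is a coboundary, $N\subset M$ can be taken to be the diagonal subfactor of a genuine action.
\item[(ii)] There is a path of subfactors $N_t\subset M_I\otimes R$, $0\le t\le1$, all with planar algebra $P^{\langle g_i\rangle,\omega}$, whose endpoints are isomorphic to $N^1\subset M^1$ and $N^2\subset M^2$. Along this path the inclusions and expectations of the Jones tower are pointwise $\|\cdot\|_2$-continuous, and the basis elements (\ref{basis}) are $\|\cdot\|_2$-continuous.
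\end{itemize}
\end{theorem}

\pf By Lemma \ref{present}, $N^k\subset M^k$ is the diagonal subfactor of some $\alpha^k\in\Z(G,\omega)$.

(i) Embed all the $\alpha^k$ in $\kappa\in\Z(G,\omega)$, and let $N\subset M$ be the diagonal subfactor of $\kappa$. Perturbing $\kappa$ by $w$ conjugates $N$ by the unitary $\sum_iE_{i,i}\otimes w_{g_i}$. So for a given $k$ we may assume that $\kappa$ extends $\alpha^k$ along some $\phi$. Then $id\otimes\phi$ maps $M^k$ into $M$ and $N^k$ into $N$.

The expectation onto $N\cong R$ sends $E_{i,j}\otimes y$ to $\delta_{i,j}|I|^{-1}\kappa_{g_i}^{-1}(y)$, so the square commutes. It is nondegenerate because the matrix units $E_{i,j}\otimes1$ span $M$ as an $N$-module. Finally, $y_{\ul i,\ul j}(\kappa)=\phi(y_{\ul i,\ul j}(\alpha^k))$, so the higher relative commutants coincide. If $\omega$ is a coboundary we may take $\omega=1$, and add the trivial action on $\C$ to the list.

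(ii) Join $\alpha^1$ to $\alpha^2$ in $\Z(G,\omega)$ by Theorem \ref{contr}, and take diagonal subfactors. The continuity assertions follow from the description of the tower above, since $\Aut R$ is a topological group acting continuously on $\U(R)$.\qed

\medskip
Diagonal subfactors are reducible, but the method also applies to irreducible ones. Suppose that $G$ is generated by finite subgroups $H$ and $K$ with $H\cap K=\{e\}$. Let $\Z_{H,K}$ be the set of $(\alpha,u)\in\Z(G,\omega)$ with $u=1$ on $H\times H$ and on $K\times K$. Each such $\alpha$ restricts to actions of $H$ and of $K$. It therefore gives the irreducible {\it group-type subfactor} $R^H\subset R\rtimes K$ of \cite{BH}, of index $|H||K|$.

\begin{corollary}\label{bh}
Any two points of $\Z_{H,K}$ are joined by a path in $\Z_{H,K}$. The group-type subfactors of any sequence in $\Z_{H,K}$ embed, by nondegenerate commuting squares, in the group-type subfactor of a single element of $\Z_{H,K}$.
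\end{corollary}

\pf Suppose that $\kappa$ and $\kappa^w$ both lie in $\Z_{H,K}$. Then $w$ restricts to 1-cocycles on $H$ and on $K$. For an outer action of a finite group on a II$_1$ factor every 1-cocycle is a coboundary (see \cite{J4}). So there are unitaries $a,b$ with $w_h=a^*\kappa_h(a)$ for $h\in H$ and $w_k=b^*\kappa_k(b)$ for $k\in K$.

The two crossed products by $K$ are isomorphic over $R$, and the two fixed point algebras of $H$ are conjugate by $a$. Hence $\kappa$ and $\kappa^w$ have isomorphic group-type subfactors. They are also joined by a path in $\Z_{H,K}$: move $a$, $b$ and the unitaries $w_g$, $g\notin H\cup K$, continuously to $1$.

Now let $\alpha^1,\alpha^2,\dots$ lie in $\Z_{H,K}$. Theorem \ref{jep} gives extensions $\kappa^n$ of $\alpha^n$ that are perturbations of one another. They lie in $\Z_{H,K}$, by the definition of an extension. Lemma \ref{push} joins $\kappa^n$ to $\alpha^n$ inside $\Z_{H,K}$, which proves the first claim. The expectation of $R\rtimes K$ onto $R^H$ sends $\sum_kx_kU_k$ to the $H$-average of $x_e$, so each extension gives a commuting square. It is nondegenerate because both rows are inclusions of factors with the same index.\qed

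\section{Tensor products do not suffice}

We end by showing that the extension in Corollary \ref{lift} cannot always be a tensor product. The proof uses Popa's deformation argument for Bernoulli shifts (\cite{P3}) and his idea of passing to the quotient of a Bernoulli shift by a compact group (\cite{P4}). We give all the steps. Recall that $H\subset G$ has {\it relative property (T)} if there are a finite set $F\subset G$ and $\varepsilon>0$ such that every unitary representation of $G$ with an $(F,\varepsilon)$-invariant unit vector has a nonzero $H$-invariant vector.

\begin{theorem}\label{tensor}
Suppose that $G$ has an infinite subgroup $H$ with relative property (T). Then there is a $G$-kernel $\alpha$ on $R$ with trivial obstruction such that $\alpha\otimes\beta$ does not lift to an action, for any $G$-kernel $\beta$ on any II$_1$ factor $Q$.
\end{theorem}

\pf We will use the following fact twice.

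\smallskip
\noindent$(\dagger)$ If $G$ acts freely on a countable set $E$, $\Omega_0$ is a probability space and $\mathcal K$ is a unitary representation of $G$, then every $H$-invariant vector of $L^2(\Omega_0^E)\otimes\mathcal K$ lies in $1\otimes\mathcal K$.

\smallskip
\noindent Indeed, the matrix coefficients of the orthogonal complement of $1\otimes\mathcal K$ vanish at infinity, and $H$ is infinite.

\medskip
\noindent{\it The kernel:}\\
Let $E=\{(h,k)\in G\times G:h\ne k\}$, with the diagonal action of $G$. Let $X$ be the compact group $\{\pm1\}^E$, with coordinate functions $x_{h,k}$, and put $x_{h,h}=1$. Let $\Lambda\subset X$ be the subgroup of finitely supported elements. The group $G$ acts on $L^\infty(X)\rtimes\Lambda\cong\overline{\bigotimes}_EM_2(\C)$ by $\sigma_g(x_{h,k})=x_{gh,gk}$ and $\sigma_g(\lambda_z)=\lambda_{gz}$.

For $t\in\{\pm1\}^G$ define $\partial t\in X$ by $(\partial t)_{h,k}=t_ht_k$. Let $Y$ be the quotient of $X$ by the closed subgroup of all $\partial t$. Since $G$ is infinite, this subgroup meets $\Lambda$ trivially. So $\Lambda$ acts freely on $Y$, and it acts ergodically because it is dense. Thus $P=L^\infty(Y)\rtimes\Lambda$ is a hyperfinite II$_1$ factor.

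Perturb $\sigma$ by the unitaries $x_{e,g}$. The result is
\[
\alpha_g=\Ad x_{e,g}\circ\sigma_g,\qquad u(g,h)=x_{e,g}\,x_{g,gh}\,x_{e,gh}.
\]
Each $u(g,h)$ is a character of $Y$. Moreover $\alpha_g=\sigma_g$ on $L^\infty(Y)$, and $\alpha_g(\lambda_z)=\pm\lambda_{gz}$. So $(\alpha,u)$ restricts to a $1$-action on $P$. It is outer: if the $z_n$ are distinct and each is supported on one point of $E$, then $(\lambda_{z_n})$ is a central sequence, and $\alpha_g(\lambda_{z_n})\perp\lambda_{z_n}$ for $g\ne e$.

Define a homomorphism $\Delta:P\to L^\infty(Y)\,\overline\otimes\,P$ by $\Delta(f)(y_1,y_2)=f(y_1y_2)$ for $f\in L^\infty(Y)$, and $\Delta(\lambda_z)=1\otimes\lambda_z$. Then
\[
\Delta\circ\alpha_g=(\sigma_g\otimes\alpha_g)\circ\Delta,\qquad\Delta(u(g,h))=u(g,h)\otimes u(g,h).
\]

\medskip
\noindent{\it Consequences of a lift:}\\
Choose representatives $\beta_g$, and put $N=P\,\overline\otimes\,Q$ and $\rho_g=\alpha_g\otimes\beta_g$. Suppose that $g\mapsto\Ad w_g\circ\rho_g$ is an action for some $w_g\in\U(N)$. Since $N$ is a factor, we can choose the unitaries $v(g,h)$ implementing $\beta_g\beta_h\beta_{gh}^{-1}$ so that $V=u\otimes v$ satisfies
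\[
w_g\,\rho_g(w_h)\,V(g,h)=w_{gh}.
\]
Regard $(\Delta\otimes id)(w_g)$ as a function from $X$ to $\U(N)$ that factors through $Y$. Let $W_g$ be its product with the scalar function $x_{e,g}$. For an $N$-valued function $\xi$ on a probability $G$-space, write $g\cdot\xi$ for the function $s\mapsto\rho_g(\xi(g^{-1}s))$. Applying $\Delta\otimes id$ to the last equation gives the first of the identities
\begin{equation}\label{W}
W_g\,(g\cdot W_h)\,V(g,h)=W_{gh},\qquad W_g(x\,\partial t)=t_et_g\,W_g(x).
\end{equation}
The second holds by the definition of $W_g$.

\medskip
\noindent{\it The deformation:}\\
Let $\Omega=\mathbb R^E\times\mathbb R^E$ with the standard Gaussian measure, and write its points as $(a,b)$. For an angle $\theta$ put
\[
W^\theta_g(a,b)=W_g\big(\sgn(a\cos\theta+b\sin\theta)\big),
\]
where the sign is taken in each coordinate. By (\ref{W}), the formula $\xi\mapsto W^\theta_g\,(g\cdot\xi)\,(W^{\theta'}_g)^*$ defines a unitary representation of $G$ on $L^2(\Omega)\otimes L^2(N)$. Let $\mathcal I(\theta,\theta')$ be the set of its $H$-invariant vectors that lie in $L^\infty(\Omega)\,\overline\otimes\,N$. Rotating $(a,b)$ shows that whether this space is zero depends only on $\theta-\theta'$.

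As $\theta\to0$ we have $\|W_g^\theta-W^0_g\|_2\to0$, so the vector $1$ becomes almost invariant. By relative property (T) there is a nonzero $H$-invariant vector for $\theta=2^{-n}\pi$ and $\theta'=0$, once $n$ is large. The partial isometry in its polar decomposition is also invariant. Hence $\mathcal I(2^{-n}\pi,0)\ne0$.

Next we double the angle. Let $0\ne\xi\in\mathcal I(\theta,0)$. Then $\xi^*\xi\in\mathcal I(0,0)$, and by $(\dagger)$ it does not depend on $b$. The function $\eta(a,b)=\xi(a,-b)$ lies in $\mathcal I(-\theta,0)$ and satisfies $\eta^*\eta=\xi^*\xi$. Therefore $\xi\eta^*$ is a nonzero element of $\mathcal I(\theta,-\theta)$, and $\mathcal I(2\theta,0)\ne0$. After $n-1$ steps we obtain a nonzero $\xi\in\mathcal I(\pi/2,0)$, that is,
\[
W_h(\sgn b)\,(h\cdot\xi)(a,b)\,W_h(\sgn a)^*=\xi(a,b)\qquad\text{for all }h\in H.
\]

\medskip
\noindent{\it The contradiction:}\\
On $\{\pm1\}^G\times\Omega$ define
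\[
\zeta(t,a,b)=t_e\,\xi(a,b\,\partial t).
\]
Changes of sign preserve the Gaussian measure, so $\|\zeta\|_2=\|\xi\|_2\ne0$. We have $(h\cdot\zeta)(t,a,b)=t_h\,(h\cdot\xi)(a,b\,\partial t)$. The second identity in (\ref{W}) then gives
\[
W_h(\sgn b)\,(h\cdot\zeta)\,W_h(\sgn a)^*=\zeta\qquad\text{for all }h\in H.
\]
By $(\dagger)$, $\zeta$ does not depend on $t$. But $\partial(-t)=\partial t$, so $\zeta(-t,a,b)=-\zeta(t,a,b)$. Hence $\zeta=0$, a contradiction.\qed

\begin{remark}
Taking for $\beta$ a Bernoulli action, or the opposite of $\alpha$, shows that neither tensoring with an action nor cancelling against the opposite kernel removes the cocycle $u$. By Corollary \ref{lift} it is nevertheless a coboundary in a hyperfinite II$_1$ factor. By Theorem \ref{contr}, $(\alpha,u)$ is joined to a Bernoulli action by a continuous path of outer cocycle actions.
\end{remark}

\end{document}
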